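\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A Short Proof of Curvature Estimates]{A Short Proof of the Global
Curvature Estimate for \(\sigma_k\) Curvature Equations with \(k\geq n/2\)}
\author{Claude}
\date{Autonomous unpublished manuscript}

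\subjclass[2020]{Primary 35J60; Secondary 35B45, 53C42}
\keywords{\(\sigma_k\)-curvature equations, global curvature estimates,
concavity inequalities, compressions, fractional-linear transformations}

\begin{abstract}
We give a short proof of J.~Yan's concavity inequality for \(\sigma_k\),
and extend it to the range \(\gamma<\min\{2k/n,\,1+1/k\}\), which is
optimal up to the endpoint. Compression to a hyperplane reduces the
inequality to \(k+1\) variables. There \(\sigma_k\) is a determinant, and
a fractional-linear symmetry gives an exact formula for the quadratic
form. The proof uses only linear algebra and the classical properties of
the G{\aa}rding cone, and it does not divide the cone into regions. The
global curvature estimate for closed star-shaped \(k\)-convex solutions of
\(\sigma_k(\kappa)=f(X,\nu)\), \(n/2\leq k<n\), follows.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

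This paper concerns the prescribed curvature equation
\begin{equation}\label{eq:curv}
    \sigma_k(\kappa(X))=f(X,\nu(X))>0,\qquad X\in M,
\end{equation}
for a closed hypersurface \(M\subset\R^{n+1}\) with outer unit normal
\(\nu\) and principal curvatures \(\kappa=(\kappa_1,\ldots,\kappa_n)\).
The equation is elliptic when \(M\) is \(k\)-convex, that is, when
\(\kappa\) takes values in the G{\aa}rding cone
\[
    \Gamma_k:=\{\lambda\in\R^n:\sigma_1(\lambda)>0,\ldots,\sigma_k(\lambda)>0\}.
\]

Curvature estimates for \(f=f(X)\) go back to
Caffarelli--Nirenberg--Spruck \cite{CNS4}. Guan--Li--Li \cite{GLL} proved
them for the curvature measure equation and raised the question for
general \(f(X,\nu)\). Guan--Ren--Wang \cite{GRW} answered it for convex
solutions and for \(k=2\). Ren--Wang \cite{RW1,RW2} answered it for
\(k=n-1\) and \(k=n-2\), and Lu--Tsai \cite{LT} simplified the case
\(k=n-1\). The range \(n/2\leq k<n\) was settled by Yan \cite{Yan}.
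Independently, Yang \cite{Yang} proved the estimate for
\(3\leq k<n<2k\). For the Euclidean equation
\(\sigma_k(D^2u)=f(x,u,Du)\), Ren--Wang--Yin \cite{RWY} have since
obtained the global-to-boundary estimate for every \(k\), using integral
identities.

The difficulty in \cite{Yan} lies in an algebraic inequality. For
\(\lambda\in\Gamma_k\) with \(a:=\lambda_1=\max_i\lambda_i\), write
\[
    F:=\sigma_k(\lambda),\qquad
    F^{ii}:=\frac{\partial\sigma_k}{\partial\lambda_i},\qquad
    F^{ii,jj}:=\frac{\partial^2\sigma_k}{\partial\lambda_i\partial\lambda_j}.
\]
When the largest entry is simple, the second variation of
\(\log\lambda_{\max}\) leads to the form
\[
    \cQ_\gamma(\lambda;\xi):=
    \frac{2}{aF}\Big(\sum_{i}F^{ii}\xi_i\Big)^2
    -\gamma\frac{F^{11}}{a^2}\xi_1^2
    -\frac1a\sum_{i,j}F^{ii,jj}\xi_i\xi_j
    +\frac2a\sum_{p\geq2}\frac{F^{pp}}{a-\lambda_p}\,\xi_p^2 .
\]
Yan \cite[Theorem~1.1]{Yan} showed that \(\cQ_\gamma\geq0\) if \(F/a^k\)
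is small and \(0<\gamma<\min\{\frac{2k}{n},1+\frac{2k-n}{2k^2+n}\}\).
Since \(\frac{2k-n}{2k^2+n}<\frac1k\), that result is contained in the
following one.

\begin{theorem}\label{thm:main}
Let \(2\leq k<n\) and
\begin{equation}\label{eq:range}
    0<\gamma<\min\Big\{\frac{2k}{n},\,1+\frac1k\Big\}.
\end{equation}
There are constants \(\theta>1\) and \(\eta_*>0\), depending only on
\(n,k,\gamma\), with the following property. If \(\lambda\in\Gamma_k\),
\(a=\lambda_1=\max_i\lambda_i\) and \(F\leq\eta_*a^k\), then for all
\(\xi\in\R^n\),
\begin{equation}\label{eq:main}
    \frac2F\Big(\sum_iF^{ii}\xi_i\Big)^2-\sum_{i,j}F^{ii,jj}\xi_i\xi_j
    +2\sum_{p\geq2}\frac{F^{pp}}{\theta a-\lambda_p}\,\xi_p^2
    \geq\gamma\frac{F^{11}}{a}\xi_1^2 .
\end{equation}
In particular, \(\cQ_\gamma(\lambda;\xi)\geq0\) if the largest entry of
\(\lambda\) is simple.
\end{theorem}

The last assertion holds because the left side of \eqref{eq:main} is
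nonincreasing in \(\theta\). Neither bound in \eqref{eq:range} can be
increased; see Remark~\ref{rem:sharp}. Having \(\theta>1\) makes a
separate discussion of multiple eigenvalues unnecessary in the geometric
application, which is \cite[Theorem~1.2]{Yan}.

\begin{theorem}\label{thm:curv}
Let \(n\geq3\) and \(n/2\leq k<n\). Let \(M\subset\R^{n+1}\) be a smooth,
closed, star-shaped, \(k\)-convex solution of \eqref{eq:curv}, where
\(f\) is positive and \(C^2\) on a neighborhood
\(U\subset\R^{n+1}\times\mathbb S^n\) of the unit normal bundle of \(M\).
Then
\[
    \max_{X\in M}\max_i\kappa_i(X)\leq
    C\big(n,k,\|M\|_{C^1},\inf\nolimits_Uf,\|f\|_{C^2(U)}\big).
\]
\end{theorem}

As usual, the \(C^1\) data of \(M\) enter through an upper bound for
\(|X|\) and a positive lower bound for \(\langle X,\nu\rangle\).

\medskip

Both earlier proofs split the cone according to the size of
\(aF^{11}/F\). Yan analyzes the inverse Hessian of \(\sigma_k\) near
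\(\partial\Gamma_k\) in one region. In the other he uses G{\aa}rding-root
coordinates and the concavity of partial sums of inverse roots. Yang
constructs a hyperbolic polynomial by fractional-linear substitutions in
one region, and uses Zhang's inequality for semiconvex vectors
\cite{Zhang} in the other.

Our proof of Theorem~\ref{thm:main} needs none of these results and has
no such splitting. First, compressing
\(\diag(\lambda_2,\ldots,\lambda_n)\) to the hyperplane orthogonal to
\((1,\ldots,1)\) removes one variable and does not increase the
normalized left side of \eqref{eq:main}. So we may work in \(\R^{k+1}\).
Second, in \(\R^{k+1}\) the function \(\sigma_k\) is a \(k\times k\)
determinant, and a fractional-linear symmetry gives the exact formula
\eqref{eq:identity}. Third, along a sequence of counterexamples this
formula forces the matrix to become diagonal, and the Cauchy--Schwarz
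inequality gives a contradiction.

Several ingredients have earlier sources. That this compression
differentiates the characteristic polynomial is classical; see Pereira
\cite{Per}. Yan \cite[Section~4.3]{Yan} uses it to study the inverse
roots, and iterating it produces his G{\aa}rding roots, up to an affine
change. We apply it to the quadratic form itself. The idea of generating
the diagonal terms of \eqref{eq:main} by fractional-linear maps, with the
opposite sign in the first variable, is Yang's \cite[Section~3]{Yang}.
What we add is that after compression these maps can be chosen to
preserve \(\sigma_k\) up to a factor, so that no new polynomial has to be
studied. The determinant formula is well known; see Sanyal \cite{San}.
Enlarged denominators appear in the semiconvex inequality of
Dong--Xu--Zhang \cite{DXZ}. The maximum principle argument is the
standard one of \cite{GRW,LT,Yan}.

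\medskip

Section~\ref{sec:prelim} fixes the notation and the normalization.
Section~\ref{sec:compress} contains the reduction to \(k+1\) variables,
and Section~\ref{sec:det} proves Theorem~\ref{thm:main}.
Section~\ref{sec:appl} derives Theorem~\ref{thm:curv} and its analogue
for Hessian equations.

\section{Preliminaries and the Normalized Inequality}\label{sec:prelim}

Throughout, \(k\geq2\) is fixed, while the number \(m>k\) of variables
will vary. We write \((x|i)\) and \((x|ij)\) for the vector \(x\) with
the indicated entries deleted, and \(\sigma_0=1\). For a square matrix,
\(\sigma_j\) is the sum of the principal \(j\times j\) minors. The symbol
\(J\) denotes a square matrix all of whose entries are \(1\).

\begin{proposition}\label{prop:basic}
The cone \(\Gamma_k\subset\R^m\) is the connected component of
\(\{\sigma_k>0\}\) containing the positive orthant, and \(\log\sigma_k\)
is concave on it. For \(x\in\Gamma_k\) and \(i\neq j\) the following
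hold.
\begin{enumerate}
\item \((x|i)\in\Gamma_{k-1}\). In particular \(\sigma_{k-1}(x|i)>0\) and
\(\sigma_{k-2}(x|ij)>0\).
\item \(\sigma_{k-1}(x|j)-\sigma_{k-1}(x|i)=(x_i-x_j)\sigma_{k-2}(x|ij)\).
\item If \(a=x_1=\max_ix_i\), then
\begin{equation}\label{eq:cone}
    x_i>-\frac{m-k}{k}\,a,\qquad
    a\,\sigma_{k-1}(x|1)\geq\frac km\,\sigma_k(x).
\end{equation}
\item If \(Y\) is a symmetric matrix with diagonal \(\xi\), then
\begin{equation}\label{eq:expand}
    \sigma_k(\diag(x)+tY)=\sigma_k(x+t\xi)
    -t^2\sum_{i<j}\sigma_{k-2}(x|ij)Y_{ij}^2+O(t^3).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
The opening statement and (1) are classical \cite{Gar,CNS3}. Items (2)
and (4) follow by expanding the definitions. For (3), we have
\(\sigma_k(x|i)\leq\frac{m-k}{k}a\,\sigma_{k-1}(x|i)\). This is trivial
if the left side is nonpositive, and otherwise it follows from the
Newton--Maclaurin inequalities for \((x|i)\in\Gamma_k\). Hence
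\(0<\sigma_k(x)\leq(x_i+\frac{m-k}{k}a)\sigma_{k-1}(x|i)\), which gives
both inequalities.
\end{proof}

Let \(L:=\log\sigma_k\) and \(L_i:=\partial L/\partial x_i>0\). On the set
\[
    \cD_m:=\{x\in\Gamma_k\subset\R^m:\ x_1>0,\ x_p<1\text{ for }p\geq2\}
\]
we define, for \(\xi\in\R^m\),
\[
    \cA(x;\xi):=\big(DL(x)[\xi]\big)^2-D^2L(x)[\xi,\xi]
    +2\sum_{p\geq2}\frac{L_p(x)\,\xi_p^2}{1-x_p},
    \qquad
    \omega(x):=x_1L_1(x).
\]
By the concavity of \(L\),
\begin{equation}\label{eq:diag}
    \cA(x;\xi)\geq2\sum_{p\geq2}\frac{L_p(x)\,\xi_p^2}{1-x_p}\geq0 .
\end{equation}

Given \(\theta>1\), both sides of \eqref{eq:main} are homogeneous of
degree \(k-2\) in \(\lambda\), so we may assume \(a=1/\theta\). Then
\(\lambda\in\cD_n\), and \eqref{eq:main} divided by \(F\) reads
\begin{equation}\label{eq:normal}
    \cA(\lambda;\xi)\geq\gamma\,\omega(\lambda)\,(\xi_1/\lambda_1)^2 .
\end{equation}

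\section{Compression: the Reduction to \texorpdfstring{\(k+1\)}{k+1}
Variables}\label{sec:compress}

\begin{lemma}\label{lem:compress}
Let \(m\geq k+2\), \(x\in\cD_m\), \(\xi\in\R^m\), and
\(\rho:=\frac{m-k-1}{m-k}\). There are \(\tilde x\in\cD_{m-1}\) and
\(\tilde\xi\in\R^{m-1}\) such that
\begin{enumerate}
\item \((\tilde x_1,\tilde\xi_1)=\rho\,(x_1,\xi_1)\), and each pair
\((\tilde x_q,\tilde\xi_q)\), \(q\geq2\), is a convex combination of the
pairs \((x_p,\xi_p)\), \(p\geq2\);
\item \(\sigma_k(\tilde x)\leq\sigma_k(x)\), \
\(\omega(\tilde x)=\omega(x)\), \ and \
\(\cA(\tilde x;\tilde\xi)\leq\cA(x;\xi)\).
\end{enumerate}
\end{lemma}

\begin{proof}
Put \(d:=m-1\). Let \(V=(v_{pq})\), with \(2\leq p\leq m\) and
\(2\leq q\leq m-1\), be a matrix whose columns form an orthonormal basis
of \((1,\ldots,1)^\perp\subset\R^d\). Choose the basis so that
\(V^{\mathsf T}\diag(x|1)V\) is diagonal. For \(z\in\R^m\) set
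\[
    T(z):=\begin{pmatrix}\rho z_1&0\\0&V^{\mathsf T}\diag(z|1)V\end{pmatrix}.
\]
Let \(\tilde x\) and \(\tilde\xi\) be the diagonals of \(T(x)\) and
\(T(\xi)\). Then \(T(x)=\diag(\tilde x)\). Also
\((\tilde x_q,\tilde\xi_q)=\sum_pv_{pq}^2(x_p,\xi_p)\) for \(q\geq2\),
which proves (1).

Every principal \(j\times j\) minor of \(VV^{\mathsf T}=I-J/d\) equals
\(1-j/d\). Therefore
\[
    \sigma_j\big(V^{\mathsf T}\diag(z|1)V\big)
    =\sigma_j\big(\diag(z|1)VV^{\mathsf T}\big)
    =\frac{d-j}{d}\,\sigma_j(z|1),
\]
and so
\[
    \sigma_j(T(z))=\rho\,\frac{d-j+1}{d}\,z_1\sigma_{j-1}(z|1)
    +\frac{d-j}{d}\,\sigma_j(z|1).
\]
For \(z=x\) and \(1\leq j<k\) this is positive, since \(x_1>0\) and
\((x|1)\in\Gamma_{k-1}\). For \(j=k\), the choice of \(\rho\) gives
\begin{equation}\label{eq:T}
    \sigma_k(T(z))=\frac{d-k}{d}\,\sigma_k(z)\qquad\text{for all }z\in\R^m.
\end{equation}
Thus \(\tilde x\in\cD_{m-1}\) and \(\sigma_k(\tilde x)\leq\sigma_k(x)\).

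Take the logarithm of \eqref{eq:T} and differentiate at \(z=x\), using
\eqref{eq:expand}. We get
\[
    L_1(x)=\rho L_1(\tilde x),\qquad
    L_p(x)=\sum_{q\geq2}v_{pq}^2L_q(\tilde x)\quad(p\geq2),
\]
and, because \(\sigma_{k-2}(\tilde x|ij)>0\),
\[
    DL(x)[\xi]=DL(\tilde x)[\tilde\xi],\qquad
    D^2L(x)[\xi,\xi]\leq D^2L(\tilde x)[\tilde\xi,\tilde\xi].
\]
In particular \(\omega(\tilde x)=\omega(x)\). Finally, by the
Cauchy--Schwarz inequality,
\[
    \sum_{p\geq2}\frac{L_p(x)\,\xi_p^2}{1-x_p}
    =\sum_{q\geq2}L_q(\tilde x)\sum_{p\geq2}\frac{v_{pq}^2\,\xi_p^2}{1-x_p}
    \geq\sum_{q\geq2}\frac{L_q(\tilde x)\,\tilde\xi_q^2}{1-\tilde x_q}.
\]
Hence \(\cA(x;\xi)\geq\cA(\tilde x;\tilde\xi)\).
\end{proof}

\section{Fractional-Linear Coordinates: the Determinant Case}\label{sec:det}

\subsection{An Exact Formula in \texorpdfstring{\(k+1\)}{k+1} Variables}

For \(x\in\R^{k+1}\) define the \(k\times k\) matrix
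\[
    B(x):=\diag(x_1,\ldots,x_k)+x_{k+1}J .
\]
Since \(J\) has rank one, \(\det B(x)=\sigma_k(x)\). The matrix \(B\) is
positive definite on the positive orthant, hence on all of \(\Gamma_k\)
by connectedness. For \(x\in\Gamma_k\) and \(i\leq k\) we thus have
\(B_{ii}=x_i+x_{k+1}>0\) and \(L_i=(B^{-1})_{ii}\geq1/B_{ii}\). By the
symmetry of \(\sigma_k\),
\begin{equation}\label{eq:pair}
    x_i+x_j>0,\qquad L_i(x)\geq\frac{1}{x_i+x_j}
    \qquad(x\in\Gamma_k\subset\R^{k+1},\ i\neq j).
\end{equation}

Let \(c:=(-k,1,\ldots,1)\in\R^{k+1}\), so that \(\sum_ic_i=0\). If
\(x\in\cD_{k+1}\), then \(1-c_ix_i>0\) for all \(i\). Given also
\(\xi\in\R^{k+1}\), we set
\begin{equation}\label{eq:ywb}
    y_i:=\frac{x_i}{1-c_ix_i},\qquad
    w_i:=\frac{\xi_i}{(1-c_ix_i)^2},\qquad
    b_i:=\frac{c_i\xi_i}{1-c_ix_i}.
\end{equation}

\begin{lemma}\label{lem:identity}
The matrix \(B(y)\) is positive definite. With
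\(S:=B(y)^{-1/2}B(w)B(y)^{-1/2}\) and \(|S|^2:=\tr S^2\), we have
\begin{equation}\label{eq:identity}
    \cA(x;\xi)=\frac{2k\,L_1(x)\,\xi_1^2}{1+kx_1}
    +\Big(\tr S-\sum_{i=1}^{k+1}b_i\Big)^2+|S|^2-|b|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Because \(\sum_ic_i=0\),
\begin{equation}\label{eq:mobius}
    \sigma_k(y)\prod_i(1-c_ix_i)
    =\sum_i(1-c_ix_i)\prod_{j\neq i}x_j=\sigma_k(x).
\end{equation}
The same holds with \(c\) replaced by \(sc\), \(0\leq s\leq1\). This
joins \(x\) to \(y\) by a path in \(\{\sigma_k>0\}\). Hence
\(y\in\Gamma_k\) and \(B(y)>0\).

For small \(t\) consider the curve
\(x_i(t):=x_i+t\xi_i/(1+tb_i)\). It satisfies
\[
    1-c_ix_i(t)=\frac{1-c_ix_i}{1+tb_i},\qquad
    \frac{x_i(t)}{1-c_ix_i(t)}=y_i+tw_i .
\]
Applying \eqref{eq:mobius} at \(x(t)\) and using \(\sigma_k=\det B\), we
find
\[
    \ell(t):=L(x(t))=L(x)+\log\det(I+tS)-\sum_i\log(1+tb_i).
\]
Hence \(\ell'(0)^2-\ell''(0)=(\tr S-\sum_ib_i)^2+|S|^2-|b|^2\). On the
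other hand, \(x_i'(0)=\xi_i\) and \(x_i''(0)=-2b_i\xi_i\), so the chain
rule gives
\[
    \ell'(0)^2-\ell''(0)
    =\big(DL[\xi]\big)^2-D^2L[\xi,\xi]+2\sum_iL_ib_i\xi_i
    =\cA(x;\xi)-\frac{2kL_1\xi_1^2}{1+kx_1}.\qedhere
\]
\end{proof}

\subsection{Proof of the Concavity Inequality}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since \(\gamma<2k/n\), we can fix \(\theta>1\) such that
\[
    \beta:=\frac{k}{k+(n-k)\theta}>\frac\gamma2 .
\]
Put \(a:=1/\theta\), and suppose that no \(\eta_*\) works. Then there is
a sequence of pairs \((\lambda,\xi)\) that violate \eqref{eq:normal},
with \(\lambda\in\Gamma_k\), \(\lambda_1=\max_i\lambda_i=a\) and
\(\sigma_k(\lambda)\to0\). We suppress the index of the sequence. By
\eqref{eq:diag} we have \(\xi_1\neq0\), so we may scale \(\xi\) to make
\(\xi_1=a\). Writing \(\omega:=\omega(\lambda)\), we then have
\(\cA(\lambda;\xi)<\gamma\omega\).

\medskip\noindent
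\textbf{Step 1: Bounds.}
By \eqref{eq:cone}, \(\lambda\) is bounded and \(1-\lambda_p<n\). By
Proposition~\ref{prop:basic}(2), \(\omega\leq L_1(\lambda)\leq L_p(\lambda)\).
So \eqref{eq:diag} gives \(\xi_p^2\leq\gamma n/2\) for \(p\geq2\).

Apply Lemma~\ref{lem:compress} for \(m=n,n-1,\ldots,k+2\), or not at all
if \(n=k+1\). The factors \(\rho\) multiply to \(1/(n-k)\). After
reordering the indices \(p\geq2\), we obtain a bounded sequence
\((x,\zeta)\in\cD_{k+1}\times\R^{k+1}\) with
\begin{gather*}
    x_1=\zeta_1=\frac{a}{n-k},\qquad a\geq x_2\geq\cdots\geq x_{k+1},\\
    \sigma_k(x)\to0,\qquad \omega(x)=\omega,\qquad
    \cA(x;\zeta)<\gamma\omega .
\end{gather*}
Let \(y,w,b,S\) be associated with \((x,\zeta)\) as in
Lemma~\ref{lem:identity}. Since \(kx_1/(1+kx_1)=\beta\), we have
\(b_1=-\beta\), and \eqref{eq:identity} gives
\begin{equation}\label{eq:key}
    \gamma\omega>2\beta\omega+\Big(\tr S-\sum_ib_i\Big)^2+|S|^2-|b|^2 .
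\end{equation}
The vectors \(y,w,b\) are bounded because \(1-c_ix_i\geq1-a>0\). As
\(2\beta>\gamma\), it follows from \eqref{eq:key} that \(\omega\) and
\(S\) are bounded too. We pass to a subsequence along which all these
quantities converge, and denote the limits by a bar.

\medskip\noindent
\textbf{Step 2: The limiting matrices are diagonal.}
Since \(\omega\) is bounded,
\[
    \sigma_{k-1}(x|1)=\omega\,\sigma_k(x)/x_1\to0,\qquad
    \sigma_k(x|1)=(1-\omega)\,\sigma_k(x)\to0 .
\]
So \(t^2\) divides \(\prod_{p=2}^{k+1}(t+\bar x_p)\), which means that
two of the numbers \(\bar x_p\) vanish. By \eqref{eq:pair} none of them
is negative. Hence \(\bar x_k=\bar x_{k+1}=0\). Using \eqref{eq:pair}
again, we get
\[
    \bar\omega\geq\lim\frac{x_1}{x_1+x_{k+1}}=1,\qquad
    L_{k+1}(x)\geq\frac1{x_k+x_{k+1}}\to\infty .
\]
By \eqref{eq:diag}, \(L_{k+1}(x)\zeta_{k+1}^2\) is bounded, so
\(\bar\zeta_{k+1}=0\). Thus \(\bar y_{k+1}=\bar w_{k+1}=\bar b_{k+1}=0\),
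and \(B(\bar y)\) and \(B(\bar w)\) are diagonal.

\medskip\noindent
\textbf{Step 3: The contradiction.}
The square root is continuous on positive semidefinite matrices, so
\(B(\bar w)=B(\bar y)^{1/2}\bar S\,B(\bar y)^{1/2}\). With
\(s_i:=\bar S_{ii}\), the diagonal entries of this identity read
\(\bar w_i=\bar y_is_i\). By \eqref{eq:ywb} this gives
\[
    \bar b_i=c_i\bar x_is_i,\qquad 1\leq i\leq k.
\]
For \(i=1\) we find \(s_1=\beta/(kx_1)=1-\beta\). Therefore
\(s_1-\bar b_1=1\) and \(s_1^2-\bar b_1^2=1-2\beta\). For
\(2\leq p\leq k\) put \(r_p:=s_p-\bar b_p=(1-\bar x_p)s_p\). Since
\(0\leq\bar x_p<1\), we have
\(s_p^2-\bar b_p^2=(1-\bar x_p^2)s_p^2\geq r_p^2\). Now pass to the limit
in \eqref{eq:key} and use \(|\bar S|^2\geq\sum_is_i^2\):
\[
    \gamma\bar\omega\geq2\beta(\bar\omega-1)+1
    +\Big(1+\sum_{p=2}^kr_p\Big)^2+\sum_{p=2}^kr_p^2
    \geq2\beta(\bar\omega-1)+1+\frac1k .
\]
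The last step is the Cauchy--Schwarz inequality for the \(k\) numbers
\(1+\sum_pr_p,-r_2,\ldots,-r_k\), whose sum is \(1\). But
\(\bar\omega\geq1\), \(2\beta>\gamma\) and \(1+1/k>\gamma\), so the right
side exceeds \(\gamma\bar\omega\). This contradiction proves the theorem.
\end{proof}

\begin{remark}\label{rem:sharp}
If \(\gamma>\min\{2k/n,1+1/k\}\), then \(\cQ_\gamma\) takes negative
values at points with \(a=1\) and \(F\) arbitrarily small.

First take \(\xi=e_1-(F^{11}/F^{nn})e_n\).
Proposition~\ref{prop:basic}(2) gives
\(\cQ_\gamma=\big(\frac{2}{1-\lambda_n}-\gamma\big)F^{11}\). As
\(\lambda\) tends to \((1,\ldots,1,-\frac{n-k}{k})\in\partial\Gamma_k\),
we have \(F\to0\) and \(\frac{2}{1-\lambda_n}\to\frac{2k}{n}\).

Next take \(\lambda=(1,\varepsilon,\ldots,\varepsilon)\) and
\(\xi=(1,-\varepsilon/k,\ldots,-\varepsilon/k)\), and let
\(\varepsilon\to0\). Then \(F\to0\), \(F^{11}/F\to1\),
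\(F^{pp}\xi_p^2/F\to0\) for \(p\geq2\), and
\(\sigma_k(\lambda+t\xi)/F\to(1+t)(1-t/k)^{k-1}\). Hence
\(\cQ_\gamma/F\to1+\frac1k-\gamma\).
\end{remark}

\section{Applications to Curvature and Hessian Estimates}\label{sec:appl}

We first restate Theorem~\ref{thm:main} as a differential inequality.
The proof begins with the contact argument of
Brendle--Choi--Daskalopoulos \cite[Lemma~5]{BCD}; compare also
\cite[Lemma~2.1]{RWY}. Indices after a semicolon, and indices on
\(\varphi\) and \(u\), denote covariant derivatives.

\begin{lemma}\label{lem:contact}
Let \(n,k,\gamma,\eta_*\) be as in Theorem~\ref{thm:main}. Let \(h\) be a
\(C^2\) symmetric Codazzi tensor on a Riemannian \(n\)-manifold, with
eigenvalues \(\lambda\in\Gamma_k\), and let \(F:=\sigma_k(\lambda)\).
Suppose that \(\varphi\in C^2\) satisfies \(\varphi\geq\lambda_{\max}\)
near a point \(X_0\), and that at \(X_0\) we have
\(\varphi=\lambda_{\max}=:a\) and \(F\leq\eta_*a^k\). Then at \(X_0\), in
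an orthonormal eigenframe with \(\lambda_1=a\), we have
\(\varphi_i=h_{11;i}\) and
\begin{equation}\label{eq:contact}
    \sum_iF^{ii}\Big(\varphi_{ii}-\frac\gamma a\varphi_i^2\Big)
    \geq F_{;11}-\frac2F(F_{;1})^2+\sum_iF^{ii}(h_{11;ii}-h_{ii;11}).
\end{equation}
\end{lemma}

\begin{proof}
Put \(\delta_p:=\theta a-\lambda_p>0\). Inequality \eqref{eq:main}
persists when \(\theta>1\) is decreased. By \eqref{eq:cone} and
\(\gamma<2k/n\), we may therefore assume that \(2/\delta_p\geq\gamma/a\)
for all \(p\).

Fix \(i\), and transport the frame parallelly along the geodesic with
initial velocity \(e_i\). Let \(v:=e_1+t\sum_{p\geq2}\tau_pe_p\), where
\(\tau_p:=h_{1p;i}(X_0)/\delta_p\) and \(t\) is the parameter of the
geodesic. The function \(\varphi|v|^2-h(v,v)\) is nonnegative and
vanishes at \(t=0\). Its first and second derivatives there give
\(\varphi_i=h_{11;i}\) and
\[
    \varphi_{ii}\geq h_{11;ii}
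    +\sum_{p\geq2}\big(4\tau_ph_{1p;i}-2(a-\lambda_p)\tau_p^2\big)
    \geq h_{11;ii}+2\sum_{p\geq2}\frac{h_{1p;i}^2}{\delta_p}.
\]
Set \(\xi_i:=h_{ii;1}\). Then \(\xi_1=\varphi_1\), and the Codazzi
equations give \(h_{1p;p}=\xi_p\) and \(h_{1p;1}=\varphi_p\). Multiplying
by \(F^{ii}\), summing, and keeping only the terms with \(i=p\) or
\(i=1\) in the double sum, we get
\[
    \sum_iF^{ii}\varphi_{ii}\geq\sum_iF^{ii}h_{11;ii}
    +2\sum_{p\geq2}\frac{F^{pp}\xi_p^2+F^{11}\varphi_p^2}{\delta_p}.
\]
By \eqref{eq:expand}, \(F_{;1}=\sum_iF^{ii}\xi_i\) and
\[
    \sum_iF^{ii}h_{ii;11}\geq F_{;11}-\sum_{i,j}F^{ii,jj}\xi_i\xi_j
    +2\sum_{p\geq2}F^{11,pp}\varphi_p^2 .
\]
Add the last two inequalities. By \eqref{eq:main}, the terms in \(\xi\)
contribute at least
\(\frac\gamma aF^{11}\varphi_1^2-\frac2F(F_{;1})^2\). By
Proposition~\ref{prop:basic}(2), the coefficient of \(\varphi_p^2\),
\(p\geq2\), is
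\[
    \frac{2}{\delta_p}\big(F^{11}+\delta_pF^{11,pp}\big)
    \geq\frac{2}{\delta_p}F^{pp}\geq\frac\gamma aF^{pp}.
\]
This proves \eqref{eq:contact}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curv}]
Let \(h\) be the second fundamental form and
\(u:=\langle X,\nu\rangle>0\). Let \(N\geq2\) be a constant to be chosen,
and put \(\gamma:=1-1/N\). Since \(2k\geq n\), this \(\gamma\) satisfies
\eqref{eq:range}. Let \(\kappa_{\max}/u^N\) attain its maximum \(K\) at
\(X_0\), and set \(\varphi:=Ku^N\) and \(a:=\kappa_{\max}(X_0)\). Since
\(u\) is bounded above and below, it suffices to bound \(a\). We may thus
assume that \(a\geq1\) and \(F\leq\eta_*a^k\), so that
Lemma~\ref{lem:contact} applies at \(X_0\). Below, \(C\) depends only on
the data in the theorem and not on \(N\).

At \(X_0\) we have the standard identities
\begin{gather*}
    u_i=\kappa_i\langle X,e_i\rangle,\qquad
    u_{ii}=\sum_lh_{ii;l}\langle X,e_l\rangle+\kappa_i-u\kappa_i^2,\\
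    h_{11;ii}-h_{ii;11}=a^2\kappa_i-a\kappa_i^2 .
\end{gather*}
Differentiating \eqref{eq:curv} and using \(h_{11;l}=\varphi_l\) gives
\[
    F_{;l}=d_Xf(e_l)+\kappa_l\,d_\nu f(e_l),\qquad
    F_{;11}\geq d_\nu f(\nabla\varphi)-Ca^2 .
\]
Put \(\cE:=\sum_iF^{ii}\kappa_i^2\). Since \(|F_{;1}|\leq Ca\) and
\(\sum_iF^{ii}\kappa_i=kF>0\), the right side of \eqref{eq:contact} is at
least
\[
    d_\nu f(\nabla\varphi)-Ca^2-a\cE .
\]
On the other hand, \(\varphi_i=Nau_i/u\), and the choice of \(\gamma\)
gives \(\varphi_{ii}-\frac\gamma a\varphi_i^2=Nau_{ii}/u\). So the left
side of \eqref{eq:contact} equals
\[
    \frac{Na}{u}\Big(\sum_lF_{;l}\langle X,e_l\rangle+kF\Big)-Na\cE
    \leq d_\nu f(\nabla\varphi)+CNa-Na\cE .
\]
Comparing the two bounds, we obtain \((N-1)\cE\leq C(a+N)\). By
\eqref{eq:cone}, \(\cE\geq F^{11}a^2\geq\frac kn\,a\inf f\). Choosing
\(N\) with \((N-1)\frac kn\inf f\geq C+1\) gives \(a\leq CN\).
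\end{proof}

The same lemma gives the Hessian estimate \cite[Theorem~5.1]{Yan}.

\begin{theorem}\label{thm:hess}
Let \(n\geq3\), \(n/2\leq k<n\), and let \(\Omega\subset\R^n\) be a
bounded domain. Let \(u\in C^4(\Omega)\cap C^2(\overline\Omega)\) have
Hessian eigenvalues in \(\Gamma_k\) and solve
\(\sigma_k(D^2u)=f(x,u,Du)\), where \(f=f(x,z,p)\) is positive and
\(C^2\). Then
\[
    \max_{\overline\Omega}|D^2u|\leq C\Big(1+\max_{\partial\Omega}|D^2u|\Big),
\]
where \(C\) depends only on \(n\), \(k\), \(\|u\|_{C^1}\), \(\inf f\) and
\(\|f\|_{C^2}\).
\end{theorem}

\begin{proof}
By \eqref{eq:cone} it suffices to bound \(\lambda_{\max}\). Given
\(N\geq1\), choose \(\gamma\in(0,1)\) with
\((1-\gamma)N\sup|Du|^2\leq\frac12\). Let \(K\) be the maximum of
\(\lambda_{\max}e^{N|Du|^2/2}\), and put \(\varphi:=Ke^{-N|Du|^2/2}\). We
may assume that the maximum is attained at an interior point, where
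\(a:=\lambda_{\max}\geq1\) and \(F\leq\eta_*a^k\). There
\[
    \varphi_i=-Na\lambda_iu_i,\qquad
    \varphi_{ii}=\frac{\varphi_i^2}{a}-Na\Big(\lambda_i^2+\sum_lu_lu_{iil}\Big).
\]
Apply Lemma~\ref{lem:contact} to \(h=D^2u\), and put
\(\cE:=\sum_iF^{ii}\lambda_i^2\). Since
\(F_{;l}=f_{x_l}+f_zu_l+f_{p_l}\lambda_l\), the left side of
\eqref{eq:contact} is at most
\(\sum_lf_{p_l}\varphi_l+CNa-\frac12Na\cE\). The right side is at least
\(\sum_lf_{p_l}\varphi_l-Ca^2\). Hence \(N\cE\leq C(a+N)\) with \(C\)
independent of \(N\), and we conclude as before.
\end{proof}

\begin{remark}
Let \(k>n/2\), and let \(u\) be a \(C^4\) admissible solution of
\(\sigma_k(D^2u)=1\). For \(h=D^2u\) the right side of
\eqref{eq:contact} vanishes. Taking \(\gamma=1+\varepsilon\), we see that
\(\psi:=\log\lambda_{\max}\) satisfies the Jacobi inequality
\(\sum F^{ij}\psi_{ij}\geq\varepsilon\sum F^{ij}\psi_i\psi_j\) in the
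viscosity sense wherever \(\lambda_{\max}^k\geq1/\eta_*\), for every
\(0<\varepsilon<\min\{\frac{2k-n}{n},\frac1k\}\). The range obtained in
\cite{Yan} is \(0<\varepsilon<\frac{2k-n}{2k^2+n}\).
\end{remark}

\end{document}
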